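\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}

\title{Long induced paths by pigeonhole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dragani\'c, Glock and Krivelevich proved that the induced size-Ramsey number of the path $P_n$ is at most $5\cdot 10^7n$ for large $n$. We give a simpler proof, which yields $2\cdot 10^4n$ for all $n$. The host graph is bipartite, with all degrees on one side equal to three. By the pigeonhole principle, every $2$-colouring of it has a large monochromatic induced subdivision, and so it suffices to find an ordinary path. A second short argument gives the $k$-colour bound $O(k^3\log^2k)n$. Each proof uses a single union bound.
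\end{abstract}

\section{Introduction}

The \emph{$k$-colour induced size-Ramsey number} $\hat R^k_{\ind}(H)$ is the least number of edges in a graph $G$ which, however its edges are coloured with $k$ colours, has a monochromatic induced subgraph isomorphic to $H$. We omit the superscript when $k=2$, and write $P_n$ for the path on $n$ vertices. Answering a question of Graham and R\"odl, Haxell, Kohayakawa and {\L}uczak~\cite{HKL} used the regularity method to show that $\hat R^k_{\ind}(P_n)$ is linear in $n$ for fixed $k$. Dragani\'c, Glock and Krivelevich~\cite{DGK} found an elementary proof, which gives $\hat R_{\ind}(P_n)\le 5\cdot 10^7n$ for large $n$. The main purpose of this note is to prove their theorem more simply. The constant improves as well.

\begin{theorem}\label{thm:two}
$\hat R_{\ind}(P_n)\le 2\cdot 10^4n$ for every $n\ge 2$.
\end{theorem}

The proof in~\cite{DGK} works in a binomial random graph, where the path has to avoid chords as it grows. This takes a modified depth first search (DFS) with two kinds of discarded vertices, a passage to a subgraph of large minimum degree, and two different estimates on the distribution of edges. We instead choose a host graph in which chords cannot arise. Each vertex on one side has one neighbour in each of three sets $V_1,V_2,V_3$, and two of its three edges have the same colour. Thus, say, a sixth of these vertices send red edges to both $V_1$ and $V_2$. Regard each of them as an edge between $V_1$ and $V_2$. \emph{Every} path formed by these edges gives a red induced path in the host, since it avoids $V_3$. What remains is to find an ordinary path in a locally sparse graph.

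The paper~\cite{DGK} also shows that $\hat R^k_{\ind}(P_n)=O(k^3\log^4k)n$. We include a separate short proof of this, in the stronger form due to Dragani\'c and Keevash~\cite{DK}.

\begin{theorem}\label{thm:multi}
$\hat R^k_{\ind}(P_n)=O(k^3\log^2k)n$, uniformly for $k,n\ge 2$.
\end{theorem}

We do not revisit Suen's theorem on supercritical random graphs, which is reproved in~\cite{DGK} and is independent of the Ramsey bounds.

Section~\ref{sec:DFS} recalls the standard DFS, and Section~\ref{sec:Ramsey} contains some background and the proofs of both theorems. The entire proof of Theorem~\ref{thm:two} is in Sections~\ref{sec:DFS} and~\ref{sec:two}. The length of a path is its number of edges, parallel edges are counted with multiplicity, and logarithms are natural. We use the estimate $\binom ab\le (ea/b)^b$ without comment.

\section{DFS for ordinary paths}\label{sec:DFS}

The search maintains a set $S$ of finished vertices and a path $U$ disjoint from $S$, both initially empty. If $U$ is empty, it starts $U$ at any vertex outside $S$. Otherwise it looks at the last vertex $u$ of $U$. If $u$ has a neighbour outside $S\cup U$, one such neighbour is appended to $U$, and if not, $u$ is moved from $U$ to $S$.

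The set $S$ grows one vertex at a time until it contains all vertices. Since $S\cup U$ never shrinks, at all times every edge meeting $S$ lies inside $S\cup U$. This gives the following lemma, which is of a well-known type (see~\cite{BKS,Kri}).

\begin{lemma}\label{lem:DFS}
Let $K,\ell,t$ be positive integers, and let $F$ be a multigraph with $K\ell$ vertices and at least $Kt$ edges. If every set of at most $2\ell$ vertices spans fewer than $t$ edges, then $F$ contains a path of length $\ell$.
\end{lemma}

\begin{proof}
Suppose not, and run DFS until $|S|=\ell$. Then $|S\cup U|\le 2\ell$, so fewer than $t$ edges meet $S$. Delete $S$ and start afresh in the remaining graph. After $K$ runs we have deleted all vertices, but fewer than $Kt$ edges, a contradiction.
\end{proof}

\section{Monochromatic induced paths}\label{sec:Ramsey}

The use of sparse random host graphs for paths goes back to Beck~\cite{Beck}. Our pigeonhole step comes from the classical proof of the induced Ramsey theorem for bipartite graphs (see~\cite[Section~9.3]{Die}). That proof takes the incidence graph of a complete $(2s-1)$-uniform hypergraph, records for each hyperedge a colour and $s$ positions in which it appears, and applies Ramsey's theorem. We take $s=2$ and a sparse random tripartite hypergraph, and apply Lemma~\ref{lem:DFS} instead.

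Two more recent constructions are related. Brada\v{c}, Dragani\'c and Sudakov~\cite{BDS} find induced cycles by placing a gadget in each edge of a random hypergraph and passing to an auxiliary graph, in which they still have to avoid chords. Hunter and Sudakov~\cite{HS} reduce induced size-Ramsey problems to non-induced ones by means of pseudorandom blow-ups. Their reduction is much more general than ours, and relies on regularity or dependent random choice. For more on the multicolour problem see~\cite{GH,new}. We claim no improvement on the known dependence on $k$.

\subsection{The two-colour bound}\label{sec:two}

We begin with the host graph.

\begin{lemma}\label{lem:host}
For every positive integer $\ell$ there is a bipartite graph $G$ with sides $A$ and $V_1\sqcup V_2\sqcup V_3$, where $|A|=13200\ell$ and $|V_i|=100\ell$, with the following properties.
\begin{enumerate}
\item Every vertex of $A$ has exactly one neighbour in each $V_i$.
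\item If $i<j$ and $X\subseteq V_i\cup V_j$ has size at most $2\ell$, then fewer than $11\ell$ vertices of $A$ have two neighbours in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join each vertex of $A$ to a uniformly random vertex of each $V_i$, making all choices independently. For Property~2 it suffices to consider sets of size exactly $2\ell$. A given vertex of $A$ has two neighbours in such a set $X$ with probability $|X\cap V_i||X\cap V_j|/(100\ell)^2\le 10^{-4}$. Hence the property fails with probability at most
\[
3\binom{200\ell}{2\ell}\binom{13200\ell}{11\ell}\bigl(10^{-4}\bigr)^{11\ell}
\le 3\left[(100e)^2(0.12e)^{11}\right]^{\ell}<3\cdot 0.33^{\ell}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take the graph $G$ of Lemma~\ref{lem:host} with $\ell=\lfloor n/2\rfloor$. It has $39600\ell\le 2\cdot 10^4n$ edges. Colour them red and blue arbitrarily.

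Every vertex of $A$ has two edges of the same colour. There are two choices for this colour, and three for the pair of sets $V_i,V_j$ to which the edges lead. So, after renaming, there is a set $A'\subseteq A$ of $|A|/6=2200\ell$ vertices whose edges to $V_1$ and $V_2$ are all red.

Let $F$ be the multigraph on $V_1\cup V_2$ with one edge for each $a\in A'$, joining the two neighbours of $a$ in this set. It has $200\ell$ vertices and $200\cdot 11\ell$ edges. By Property~2, Lemma~\ref{lem:DFS} applies with $K=200$ and $t=11\ell$, and gives a path $v_0v_1\dots v_\ell$ in $F$. Let $a_1,\dots,a_\ell\in A'$ be the vertices corresponding to its edges. Then
\[
v_0\,a_1\,v_1\,a_2\,\dots\,a_\ell\,v_\ell
\]
is a red path in $G$ on $2\ell+1\ge n$ vertices. Every edge of $G$ has an end in $A$, so a chord would join some $a_i$ to its third neighbour. That neighbour lies in $V_3$, which the path avoids. Hence the path is induced.
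\end{proof}

\subsection{The multicolour bound}

The argument above works for $k$ colours if one uses $k+1$ sets $V_i$, but it gives a higher power of $k$. For Theorem~\ref{thm:multi} we therefore follow~\cite{DGK,DK} in letting the search avoid chords. The simplification here is to make it avoid neighbours of finished vertices too. Then one kind of discarded vertex and one condition on the host are enough, and the proof of Lemma~\ref{lem:DFS} carries over.

Let $X$ be a set of vertices in a loopless multigraph $G$. Say that $X$ \emph{blocks} an edge $xy$ with $x\in X$ if either $y\in X$, or $y$ is joined to $X$ by at least two edges of $G$. An edge blocked by $X$ is blocked by every superset of $X$.

\begin{lemma}\label{lem:DFS2}
Let $K,\ell,t$ be positive integers, and let $H\subseteq G$ have $K\ell$ vertices and at least $Kt$ edges. If every set of at most $2\ell$ vertices blocks fewer than $t$ edges of $G$, then $H$ contains a path of length $\ell$ which is induced in $G$.
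\end{lemma}

\begin{proof}
Suppose not. Run DFS in $H$, but extend $U$ only along edges which the current set $S\cup U$ does not block, and move the last vertex of $U$ to $S$ when all its edges in $H$ are blocked. An appended vertex sends exactly one edge of $G$ to $S\cup U$, so $U$ is always induced in $G$. Stop when $|S|=\ell$. Then $|S\cup U|\le 2\ell$, and $S\cup U$ blocks all edges of $H$ meeting $S$, so there are fewer than $t$ of them. Delete $S$ from $H$ and start afresh. After $K$ runs we obtain $e(H)<Kt$, a contradiction.
\end{proof}

The next lemma is a form of the standard fact that small sets in random regular graphs expand almost without loss (see~\cite{HLW}).

\begin{lemma}\label{lem:host2}
Let $k$ be sufficiently large, and put $r=\lceil 5\log k\rceil$, $d=4kr$ and $m=200kd$. For every positive integer $\ell$ there is a $d$-regular bipartite multigraph on $2m\ell$ vertices in which every set of at most $2\ell$ vertices blocks fewer than $2r\ell$ edges.
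\end{lemma}

\begin{proof}
Take the union of $d$ independent uniformly random perfect matchings between two sets of size $m\ell$. It suffices to consider sets $X$ of size exactly $2\ell$. Fix one, and expose the edges meeting it in at most $2d\ell$ steps, each revealing the as yet unknown partner $y$ of a vertex of $X$ in one of the matchings. Call a step a \emph{repeat} if $y$ lies in $X$ or on an edge exposed earlier. Every edge inside $X$ gives a repeat, and a vertex outside $X$ with $j\ge 2$ edges to $X$ gives $j-1\ge j/2$ repeats. So if $X$ blocks at least $2r\ell$ edges, then there are at least $r\ell$ repeats.

Given the earlier steps, $y$ is uniform on a set of at least $(m-2)\ell$ vertices, of which at most $2(d+1)\ell$ produce a repeat. Thus each step is a repeat with conditional probability at most $2(d+1)/(m-2)\le 3d/m=3/(200k)$. The probability that some $X$ blocks at least $2r\ell$ edges is therefore at most
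\[
\binom{2m\ell}{2\ell}\binom{2d\ell}{r\ell}\left(\frac{3}{200k}\right)^{r\ell}
\le\left[(em)^2(0.12e)^r\right]^\ell<1,
\]
since $(0.12e)^r\le e^{-r}\le k^{-5}$ and $m^2=O(k^4\log^2k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Since $\hat R^k_{\ind}(P_n)$ is non-decreasing in $k$, we may assume that $k$ is large. Let $G$ be given by Lemma~\ref{lem:host2} with $\ell=n$. The host is its underlying simple graph, which has at most $dmn=O(k^3\log^2k)n$ edges. A $k$-colouring of the host gives one of $G$, with parallel edges coloured alike. Some colour has at least $dmn/k=2m\cdot 2rn$ edges in $G$. Apply Lemma~\ref{lem:DFS2} to the spanning subgraph of this colour, with $K=2m$ and $t=2rn$. We obtain a monochromatic path of length $n$ which is induced in $G$, and hence in the host.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beck}
J.~Beck, \emph{On size Ramsey number of paths, trees, and circuits.~I}, J. Graph Theory \textbf{7} (1983), 115--129.

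\bibitem{BKS}
I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov, \emph{The size Ramsey number of a directed path}, J. Combin. Theory Ser.~B \textbf{102} (2012), 743--755.

\bibitem{BDS}
D.~Brada\v{c}, N.~Dragani\'c and B.~Sudakov, \emph{Effective bounds for induced size-Ramsey numbers of cycles}, Combinatorica \textbf{44} (2024); arXiv:2301.10160.

\bibitem{Die}
R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{DGK}
N.~Dragani\'c, S.~Glock and M.~Krivelevich, \emph{Short proofs for long induced paths}, Combin. Probab. Comput. \textbf{31} (2022), 870--878.

\bibitem{DK}
N.~Dragani\'c and P.~Keevash, \emph{Long induced paths in expanders}, Combin. Probab. Comput. \textbf{34} (2025), 276--282.

\bibitem{GH}
A.~Gir\~ao and E.~Hurley, \emph{Embedding induced trees in sparse expanding graphs}, arXiv:2406.04260 (2024).

\bibitem{HKL}
P.~E.~Haxell, Y.~Kohayakawa and T.~{\L}uczak, \emph{The induced size-Ramsey number of cycles}, Combin. Probab. Comput. \textbf{4} (1995), 217--239.

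\bibitem{HLW}
S.~Hoory, N.~Linial and A.~Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. \textbf{43} (2006), 439--561.

\bibitem{HS}
Z.~Hunter and B.~Sudakov, \emph{Induced Ramsey problems for trees and graphs with bounded treewidth}, arXiv:2406.00352 (2024).

\bibitem{Kri}
M.~Krivelevich, \emph{Long cycles in locally expanding graphs, with applications}, Combinatorica \textbf{39} (2019), 135--151.

\bibitem{new}
\emph{The multicolour induced size-Ramsey numbers of paths and even cycles}, preprint, arXiv:2612.26211 (2026).

\end{thebibliography}

\end{document}
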